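\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\kL}{k_{\rm L}}
\newcommand{\kG}{k_{\rm G}}

\begin{document}

\title[Global stability for Mackey--Glass type equations]
{On the global stability threshold for Mackey--Glass type equations with negative Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the delay equation $x'(t)=-x(t)+f(x(t-\tau))$ with negative feedback, where $f$ has negative Schwarzian derivative and $f'(0)=-k$.
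Liz, Tkachenko, and Trofimchuk conjectured that the equilibrium is globally attracting whenever it is locally asymptotically stable.
We disprove this conjecture for every delay $\tau>\tau_*\approx4.2$.
We also determine the true threshold for large delays, including its leading constant.
Global attractivity holds throughout the class up to $k=1+(\sqrt2+o(1))e^{-\tau/2}$ and fails beyond this value, although the equilibrium remains stable up to $k=1+(\pi^2/2+o(1))\tau^{-2}$.
The failure also occurs in a population model with a unimodal rational birth function of degree two.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Mackey--Glass type equations}
We consider the initial value problem
\begin{equation}
\label{eq:MG}
\left\{
\begin{array}{ll}
x'(t)=-x(t)+f(x(t-\tau)),\quad & t>0,\vspace{3pt}\\
x(t)=\varphi(t), & -\tau\le t\le0,
\end{array}
\right.
\end{equation}
where $\tau>0$ and $\varphi\in C([-\tau,0])$.
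Any positive decay rate is reduced to $1$ by a change of the time unit.
The equilibrium $0$ is called \emph{globally attracting} if every solution tends to $0$ as $t\to\infty$.
For $k>0$, let $\mathcal S_k$ be the set of all $f\in C^3(\R)$ with the following properties:
\begin{itemize}
\item[(H1)] $xf(x)<0$ for $x\ne0$, and $f'(0)=-k$;
\item[(H2)] $f$ is bounded below and has at most one critical point, which is then a local extremum;
\item[(H3)] the Schwarzian derivative
\[
Sf:=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2
\]
is negative wherever $f'\ne0$.
\end{itemize}
These hypotheses abstract the common features of the models of Mackey and Glass \cite{MG77}, of Wa\.zewska-Czy\.zewska and Lasota \cite{WL76}, and of Nicholson's blowflies equation \cite{GBN80}.

Two thresholds are attached to problem~\eqref{eq:MG}.
The \emph{local threshold} $\kL(\tau)$ is the unique root $k>1$ of
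\begin{equation}
\label{eq:kL}
\tau\sqrt{k^2-1}=\arccos(-1/k).
\end{equation}
The equilibrium is exponentially stable for $0<k<\kL(\tau)$ and unstable for $k>\kL(\tau)$ (see {\it e.g.}, \cite{HV93}), and \eqref{eq:kL} gives
\[
\kL(\tau)=1+\left(\frac{\pi^2}{2}+o(1)\right)\tau^{-2}\quad\mbox{as}\quad\tau\to\infty.
\]
The \emph{global threshold} is
\[
\kG(\tau):=\inf\{k>0;\ \mbox{$0$ is not globally attracting for some $f\in\mathcal S_k$}\}.
\]

For maps of an interval with negative Schwarzian derivative and at most one critical point, local stability of a unique fixed point implies its global attractivity (Singer \cite{Singer78}).
The same implication holds for Wright's equation.
This was conjectured in \cite{Wright55}, and the proof was completed by van den Berg and Jaquette \cite{BJ18}.
Smith \cite{Smith95} raised the corresponding question for Nicholson's equation.
Liz, Tkachenko, and Trofimchuk \cite{LTT03} (see also \cite{LPTT05}) proposed that the sign of the Schwarzian derivative alone is responsible.

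\begin{conjecture}
Let $f$ satisfy {\rm (H1)--(H3)}.
If the equilibrium of problem~\eqref{eq:MG} is locally asymptotically stable, then it is globally attracting.
In particular, $\kG(\tau)\ge\kL(\tau)$ for all $\tau>0$.
\end{conjecture}

Several lower estimates of $\kG$ are known.
The inequality $\kG\ge1$ follows from Singer's theorem and the work of Ivanov and Sharkovsky \cite{IS92}.
Gy\H{o}ri and Trofimchuk \cite{GT99} obtained the sufficient condition $k(1-e^{-\tau})<1$.
To our knowledge, the best general criterion is
\begin{equation}
\label{eq:LTT}
e^{-\tau}>k\log\frac{k^2+k}{k^2+1},
\end{equation}
proved in \cite{LTT03}.
It is optimal in a wider class of equations that admits variable delays, and it gives $\kG(\tau)\ge1+(2+o(1))e^{-\tau}$.

For the equation without the decay term, the analogous conjecture is supported by the $3/2$-criterion of \cite{LPRTT03}, and Bal\'azs and R\"ost \cite{BR20} showed that $Sf<0$ rules out subcritical Hopf bifurcations there.
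On the other hand, Jim\'enez L\'opez and Parre\~no \cite{JP16} disproved a discrete counterpart, for Clark's difference equation, by finding a subcritical Neimark--Sacker bifurcation.
We show that the conjecture for problem~\eqref{eq:MG} is false, and we find the asymptotic behavior of $\kG$.

\subsection{Main results}
Our first result gives large persistent oscillations when $k$ exceeds $1$ by an amount that is exponentially small in $\tau$.

\begin{theorem}
\label{Theorem:A}
Assume $\tau>0$, $k>1$, and
\begin{equation}
\label{eq:A}
k-1\ge\sqrt{2k}\,e^{-\tau/2}+ke^{-\tau}.
\end{equation}
Then there exist $L>0$ and a bounded real-analytic function $f\in\mathcal S_k$ with $f'<0$ on $\R$ such that every solution of problem~\eqref{eq:MG} with $\varphi>-k$ and $\varphi(0)\ge L$ satisfies
\[
\limsup_{t\to\infty}x(t)\ge L.
\]
If in addition $k<\kL(\tau)$, then the $\omega$-limit set of each of these solutions is a nonconstant periodic orbit.
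\end{theorem}

For instance, $\tau=10$ and $k=1.01$ satisfy \eqref{eq:A}.
They also satisfy $k<\kL(\tau)$, because $\tau\sqrt{k^2-1}<\pi/2$.
Thus an exponentially stable equilibrium coexists with an open set of data that lead to periodic oscillation.

The next theorem says that condition \eqref{eq:A} is asymptotically optimal.
It improves the order $e^{-\tau}$ in \eqref{eq:LTT} to $e^{-\tau/2}$.

\begin{theorem}
\label{Theorem:B}
For every $\lambda<\sqrt2$ there exists $\tau_0>0$ with the following property.
If $\tau\ge\tau_0$ and $0<k\le1+\lambda e^{-\tau/2}$, then the equilibrium of problem~\eqref{eq:MG} is globally attracting for every $f\in\mathcal S_k$.
\end{theorem}

If $\lambda>\sqrt2$, then $k=1+\lambda e^{-\tau/2}$ satisfies \eqref{eq:A} for all large $\tau$.
The two theorems therefore yield the following.

\begin{corollary}
$\kG(\tau)=1+(\sqrt2+o(1))\,e^{-\tau/2}$ as $\tau\to\infty$.
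\end{corollary}

In population models one usually asks for a unimodal birth function vanishing at $0$.
This restriction does not restore the conjecture.

\begin{theorem}
\label{Theorem:C}
For $0<\delta<1$ set
\[
g(N):=\frac{10^4N}{(N-1)^2+\delta N},\quad N\ge0.
\]
Then $g$ is unimodal, $Sg<0$ away from the critical point, and $g$ has exactly one positive fixed point $K$.
This fixed point is an exponentially stable equilibrium of
\[
N'(t)=-N(t)+g(N(t-12)).
\]
If $\delta$ is sufficiently small, then no positive solution with sufficiently large $N(0)$ converges to $K$.
\end{theorem}

Our last result concerns moderate delays.
It identifies the delays for which the conjecture fails through a Hopf bifurcation.

\begin{theorem}
\label{Theorem:D}
There exists $\tau_*\in(0,5)$, numerically $\tau_*\approx4.2$, such that the following hold.
\begin{itemize}
\item[(i)] If $\tau>\tau_*$, then the equation in \eqref{eq:MG} has a nonconstant periodic solution for some $k<\kL(\tau)$ and some bounded, decreasing, real-analytic $f\in\mathcal S_k$.
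In particular, $\kG(\tau)<\kL(\tau)$.
\item[(ii)] If $\tau\le\tau_*$ and $f_1\in\mathcal S_1\cap C^\infty(\R)$, then the Hopf bifurcation of the family $f=\kappa f_1$ at $\kappa=\kL(\tau)$ is supercritical.
\end{itemize}
\end{theorem}

\begin{remark}
We do not decide whether $\kG(\tau)=\kL(\tau)$ for $\tau\le\tau_*$.
Our counterexamples do not include the particular nonlinearities of \cite{GBN80,MG77,WL76}, and they do not apply to the equation without the decay term.
\end{remark}

As in \cite{LPRTT03,LTT03}, we compare $f$ with the M\"obius function $-kx/(1+x)$.
The main observation concerns its pole.
A solution that descends from a large positive value approaches $-k$ until the delayed feedback stops it, and it comes within about $\sqrt2e^{-\tau/2}$ of $-k$.
If this carries it past the pole $-1$, then it is thrown back to a large positive value.
This gives Theorems~\ref{Theorem:A} and \ref{Theorem:C}.

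If the pole is out of reach, we show that so deep a descent cannot be repeated.
A Lyapunov functional of Krasovskii type then applies.
It need not be monotone in time, but it decreases across each interval on which the solution is negative.
This gives Theorem~\ref{Theorem:B}.

Section~2 contains elementary facts about the class $\mathcal S_k$.
Theorems~\ref{Theorem:A} and \ref{Theorem:C} are proved in Section~3, and Theorem~\ref{Theorem:B} in Section~4.
Section~5 treats the Hopf bifurcation and proves Theorem~\ref{Theorem:D}.

\section{Preliminaries}
We use two standard properties of the Schwarzian derivative.
First, $S(M\circ f)=Sf$ for every M\"obius map $M$.
Second, wherever $f'\ne0$, the function $h=|f'|^{-1/2}$ satisfies
\begin{equation}
\label{eq:convex}
h''=-\tfrac12\,h\,Sf.
\end{equation}

\subsection{The M\"obius envelope}
The following lemma goes back to \cite{LPRTT03,LTT03}.
We include its short proof.

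\begin{lemma}
\label{Lemma:envelope}
Let $f\in\mathcal S_k$ and $b:=f''(0)/(2k)$.
Then
\[
|f(x)|\le\frac{k|x|}{1+bx}\quad\mbox{whenever}\quad1+bx>0.
\]
\end{lemma}

\begin{proof}
Let $I$ be the largest open interval containing $0$ on which $f'<0$.
By \eqref{eq:convex}, $|f'|^{-1/2}$ is convex on $I$, so it lies above its tangent $k^{-1/2}(1+bx)$.
Hence $|f'(x)|\le k(1+bx)^{-2}$ on $I\cap\{1+bx>0\}$, and integration gives the assertion on this set.
Beyond a finite endpoint of $I$, (H1) and (H2) show that $|f(x)|$ decreases with $|x|$, whereas $k|x|/(1+bx)$ increases.
\end{proof}

\subsection{Boundedness of solutions}

\begin{lemma}
\label{Lemma:bounded}
Let $f\in C(\R)$ be bounded below and satisfy $xf(x)\le0$.
Then every solution $x$ of problem~\eqref{eq:MG} is bounded.
If $t_j\to\infty$, then a subsequence of $x(t_j+\cdot)$ converges locally uniformly to a bounded solution of the equation on $\R$.
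\end{lemma}

\begin{proof}
The solution exists for all $t>0$ by the method of steps.
Since $x'\ge-x+\inf f$, it is bounded below.
Since $f\le0$ on $[0,\infty)$, the function $f(x(t))$ is then bounded above, and so is $x$.
Consequently $x'$ is bounded, and the Arzel\`a--Ascoli theorem gives the second assertion.
\end{proof}

\subsection{Approximation of the M\"obius function}
For $0<a<1$ and $n\ge1$, set
\[
\Theta_{a,n}(x):=\int_0^x\frac{1+e^{-na}}{1+e^{-n(a+y)}}\di y,\qquad
f_{a,n}(x):=-\frac{\Theta_{a,n}(x)}{1+\Theta_{a,n}(x)}.
\]

\begin{lemma}
\label{Lemma:family}
Fix $a\in(0,1)$.
For all large $n$, the function $f_{a,n}$ is bounded and real-analytic, belongs to $\mathcal S_1$, and satisfies $f_{a,n}'<0$ and $f_{a,n}>-1$ on $\R$.
Moreover,
\[
1+f_{a,n}(x)\le\frac1{1+x}\quad\mbox{for}\quad x\ge0,
\]
and $f_{a,n}(x)\to-x/(1+x)$ in $C^3_{\rm loc}((-a,\infty))$ as $n\to\infty$.
\end{lemma}

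\begin{proof}
Write $\Theta=\Theta_{a,n}$.
We have $\Theta(0)=0$, $\Theta'(0)=1$, $\Theta'>0$, and
\[
\inf_\R\Theta=-(1+e^{-na})\frac{\log(1+e^{na})}{n}\to-a>-1\quad\mbox{as}\quad n\to\infty.
\]
The function $(\Theta')^{-1/2}$ is a positive multiple of $(1+e^{-n(a+x)})^{1/2}$, whose second derivative is positive.
Hence $Sf_{a,n}=S\Theta<0$ by \eqref{eq:convex}.
Finally, $\Theta(x)\ge x$ for $x\ge0$, and $\Theta(x)\to x$ in $C^3_{\rm loc}((-a,\infty))$.
All assertions now follow from $1+f_{a,n}=1/(1+\Theta)$.
\end{proof}

\section{Large oscillations}
\subsection{A recurrence criterion}
Both counterexamples of large amplitude come from the following lemma.

\begin{lemma}
\label{Lemma:recurrence}
Let $K,p,\tau>0$, and let $g:(0,\infty)\to(0,\infty)$ be continuous with
\begin{equation}
\label{eq:g1}
g(z)\le\min\left\{K,\frac{p}{z-K}\right\}\quad\mbox{for}\quad z>K.
\end{equation}
Set
\[
r:=\sqrt{p/2}\,e^{\tau/2},\qquad
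\Lambda:=(K+r)e^{2\tau},\qquad
z_*:=\sqrt{2p}\,e^{-\tau/2}+Ke^{-\tau}.
\]
Assume that $z_*<K$ and
\begin{equation}
\label{eq:g2}
\int_{z_*}^K\frac{g(z)}{z}\di z\ge\Lambda e^\tau.
\end{equation}
Then every positive solution of $Z'(t)=-Z(t)+g(Z(t-\tau))$ with $Z(0)\ge\Lambda$ satisfies $\limsup_{t\to\infty}Z(t)\ge\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $Z(t_1)\ge\Lambda$ for some $t_1\ge0$.
It suffices to find $t_2\ge t_1+\tau$ with $Z(t_2)\ge\Lambda$.

If $Z>K$ on $[t_1,t]$ and $t\ge t_1+\tau$, then \eqref{eq:g1} gives
\begin{equation}
\label{eq:fall}
(Z-K)'(t)\le-(Z-K)(t).
\end{equation}
Therefore there is a first time $t_0>t_1$ at which $Z(t_0)=K+r$.
Since $Z'\ge-Z$, we have $t_0\ge t_1+2\tau$.
Thus \eqref{eq:fall} holds on $[t_0-\tau,t_0]$, and
\[
Z(t_0-u)-K\ge re^u\quad\mbox{for}\quad0\le u\le\tau.
\]
The variation of constants formula and \eqref{eq:g1} now yield
\[
Z(t_0+\tau)=(K+r)e^{-\tau}+\int_0^\tau e^{-u}g(Z(t_0-u))\di u
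\le(K+r)e^{-\tau}+\frac{p}{2r}=z_*.
\]
Hence $Z$ passes through the whole interval $[z_*,K]$ during $[t_0,t_0+\tau]$.
Using $-Z'/Z\le1$ and \eqref{eq:g2}, we obtain
\begin{align*}
Z(t_0+2\tau)&\ge e^{-\tau}\int_{t_0}^{t_0+\tau}g(Z(t))\di t
\ge-e^{-\tau}\int_{t_0}^{t_0+\tau}\frac{g(Z(t))}{Z(t)}Z'(t)\di t\\
&=e^{-\tau}\int_{Z(t_0+\tau)}^{K+r}\frac{g(z)}z\di z\ge\Lambda.
\end{align*}
We may therefore take $t_2=t_0+2\tau$.
\end{proof}

\subsection{The counterexamples}
We need the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite{MS96} in the following form.
If $f\in C^1(\R)$ and $f'<0$, then the $\omega$-limit set in $C([-\tau,0])$ of a bounded solution of problem~\eqref{eq:MG} either contains an equilibrium or is a single nonconstant periodic orbit.

\begin{proof}[Proof of Theorem~{\rm\ref{Theorem:A}}]
Take $f=kf_{a,n}$ with $f_{a,n}$ as in Lemma~\ref{Lemma:family}.
The function $Z=x+k$ solves the equation in Lemma~\ref{Lemma:recurrence} with $g(z)=k+f(z-k)>0$, and $Z$ is positive if $\varphi>-k$.
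For $z>k$ we have $g(z)\le k/(1+z-k)$, so \eqref{eq:g1} holds with $K=p=k$.

Assumption \eqref{eq:A} says that $z_*\le k-1$.
By Fatou's lemma,
\[
\liminf_{n\to\infty}\int_{z_*}^k\frac{g(z)}z\di z
\ge\liminf_{n\to\infty}\int_{-a}^0(1+f_{a,n}(y))\di y
\ge\log\frac1{1-a}.
\]
The number $\Lambda$ depends only on $k$ and $\tau$.
Hence \eqref{eq:g2} holds if we choose first $a$ close to $1$ and then $n$ large.
Lemma~\ref{Lemma:recurrence} gives the first assertion with $L=\Lambda-k$.

Assume further that $k<\kL(\tau)$.
The only equilibrium is $0$, and it is asymptotically stable.
If it belonged to the $\omega$-limit set of one of the above solutions, that solution would converge to $0$.
The second assertion thus follows from Lemma~\ref{Lemma:bounded} and the Poincar\'e--Bendixson theorem.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Theorem:C}}]
Put $p=10^4$ and $\tau=12$.
From
\[
g(N)=\frac{p}{N+N^{-1}-2+\delta}
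\]
we see that $g$ increases on $[0,1]$, decreases on $[1,\infty)$, and has $Sg=-6(N^2-1)^{-2}$.
A positive fixed point solves $(K-1)^2+\delta K=p$.
This equation has exactly one positive root, and $2<K<101$.
We have
\[
0<-g'(K)=\frac{K^2-1}{p}<1.02,\qquad
12\sqrt{1.02^2-1}<\frac{5\pi}6<\arccos\left(-\frac1{1.02}\right).
\]
Thus $-g'(K)<\kL(12)$, and $K$ is exponentially stable.

For $N>K$ we have $g(N)\le K$ and $g(N)\le p/(N-2)\le p/(N-K)$, which is \eqref{eq:g1}.
Furthermore, $z_*<142e^{-6}+101e^{-12}<1$.
Therefore
\[
\int_{z_*}^K\frac{g(z)}z\di z\ge\int_1^2\frac{p}{(z-1)^2+2\delta}\di z\to\infty\quad\mbox{as}\quad\delta\searrow0,
\]
while $\Lambda$ remains bounded.
Lemma~\ref{Lemma:recurrence} applies for small $\delta$, and the conclusion follows because $\Lambda>K$.
\end{proof}

\section{Lower estimates and global attractivity}
In Subsections~4.1--4.3 we fix $\lambda\in[1,\sqrt2)$, assume $\tau\ge4$, and put
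\[
E:=e^{\tau/2},\qquad\varepsilon:=\lambda/E,\qquad k:=1+\varepsilon\le2.
\]
Of the nonlinearity we assume only that $f\in C(\R)$ and
\begin{equation}
\label{eq:env}
xf(x)\le0\quad\mbox{for}\quad x\in\R,\qquad
|f(x)|\le\frac{k|x|}{1+x}\quad\mbox{for}\quad x>-1.
\end{equation}
In particular, $f>-k$.
For a solution $x$ we set
\[
Z(t):=k+x(t),\qquad G(t):=k+f(x(t)),
\]
so that $Z'(t)=-Z(t)+G(t-\tau)$.
By \eqref{eq:env},
\begin{equation}
\label{eq:Glower}
G(t)\ge\frac{k}{\max\{1,1+x(t)\}}\ge\frac{k}{\max\{1,Z(t)\}}.
\end{equation}
A connected component of $\{t;\ x(t)<0\}$ is called a \emph{negative phase}.

\subsection{Depth of a negative phase}
The first estimate is in the spirit of Wright's estimates \cite{Wright55}.

\begin{lemma}
\label{Lemma:depth}
Let $x$ satisfy the equation for $t\ge t_0-\tau$, and let $x(t_0)=0$.
Then
\begin{equation}
\label{eq:V}
Z(t_0+s)\ge e^{-s}+\tfrac12e^{s-\tau}\quad\mbox{for}\quad0\le s\le\tau.
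\end{equation}
If $(t_0,t_1)$ is a negative phase, then
\begin{equation}
\label{eq:tail}
|x(t)|\le|x(t_0+\tau)|\,e^{-(t-t_0-\tau)}\quad\mbox{and}\quad Z(t)\ge\tfrac12
\quad\mbox{for}\quad t_0+\tau\le t<t_1.
\end{equation}
\end{lemma}

\begin{proof}
Since $G>0$, the function $e^tZ(t)$ is increasing.
Hence $Z(t_0-u)\le ke^u$ for $0\le u\le\tau$, and \eqref{eq:Glower} gives $G(t_0-u)\ge e^{-u}$.
It follows that
\[
Z(t_0+s)\ge ke^{-s}+\int_0^se^{\sigma-s}e^{\sigma-\tau}\di\sigma
=\left(k-\tfrac12e^{-\tau}\right)e^{-s}+\tfrac12e^{s-\tau}.
\]
This implies \eqref{eq:V}, because $\varepsilon\ge e^{-\tau}$.
On $[t_0+\tau,t_1)$ we have $f(x(t-\tau))\ge0$, so $x'\ge-x>0$.
Together with \eqref{eq:V} at $s=\tau$, this gives \eqref{eq:tail}.
\end{proof}

\begin{lemma}
\label{Lemma:entire}
Let $x$ be a bounded solution on $\R$.
Then $Z\ge\sqrt2/E$ on $\R$, and
\begin{equation}
\label{eq:Gupper}
G(t)\le C\left(1+\frac1{Z(t)}\right),\qquad G(t)\le CE\quad\mbox{for}\quad t\in\R,
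\end{equation}
where $C$ depends only on $\lambda$.
Moreover, if $Z(t)\le A/E<1/2$ for some $t$ and some $A\ge1$, then $x$ has a zero $t_0\in[t-\tau,t]$ with
\begin{equation}
\label{eq:middle}
|t-t_0-\tau/2|\le\log(2A).
\end{equation}
\end{lemma}

\begin{proof}
Every negative phase has a finite left endpoint.
Otherwise $e^tx(t)$ would be negative and nondecreasing near $-\infty$, and $x$ would be unbounded.
The right-hand side of \eqref{eq:V} is at least $\sqrt2/E$, and $\sqrt2/E<1/2$.
Hence Lemma~\ref{Lemma:depth} gives $Z\ge\sqrt2/E$ on $\R$, and therefore
\[
1+x=Z-\varepsilon\ge(1-\lambda/\sqrt2)Z.
\]
By \eqref{eq:env}, we have $G\le k$ where $x\ge0$, and $G\le k/(1+x)$ where $x<0$.
This proves \eqref{eq:Gupper}.

If $Z(t)\le A/E<1/2$, then $t$ lies in a negative phase $(t_0,t_1)$, and $s:=t-t_0<\tau$ by \eqref{eq:tail}.
By \eqref{eq:V}, both $e^{-s}$ and $e^{s-\tau}/2$ are at most $A/E$.
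This gives \eqref{eq:middle}.
\end{proof}

\subsection{Improved lower estimate}
The next proposition improves the bound $Z\ge\sqrt2/E$ by an arbitrarily large factor.
Its proof traces a deep minimum back to the preceding one, and shows that the earlier descent makes the later one too shallow.

\begin{proposition}
\label{Proposition:improved}
For every $A\ge1$ there exists $\tau_1=\tau_1(A,\lambda)\ge4$ such that, if $\tau\ge\tau_1$, then every bounded solution on $\R$ satisfies $Z>A/E$ on $\R$.
\end{proposition}

\begin{proof}
In this proof, $c$ and $C$ denote positive constants depending only on $A$ and $\lambda$, and $\tau$ is large in terms of them.
Boundedness gives
\begin{equation}
\label{eq:rep}
Z(t)=\int_0^\infty e^{-u}G(t-\tau-u)\di u\quad\mbox{for}\quad t\in\R.
\end{equation}
Suppose that $Z(t_*)\le A/E$ for some $t_*$.

\smallskip
\noindent\textbf{Step 1: an earlier deep minimum.}
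By \eqref{eq:rep}, there is $u_1\in[0,1]$ such that $T:=t_*-\tau-u_1$ satisfies $G(T)\le eA/E$.
Then \eqref{eq:Glower} gives $Z(T)\ge E/(eA)$.

We apply \eqref{eq:rep} at $t=T$.
Since $G\le CE$, the part of the integral over $u>u_0$ is at most $E/(2eA)$ for some $u_0=u_0(A,\lambda)$.
Hence there is $u_2\in[0,u_0]$ such that $T':=T-\tau-u_2$ satisfies $G(T')\ge E/(2eA)$.
By \eqref{eq:Gupper}, we obtain $Z(T')\le C/E$.

\smallskip
\noindent\textbf{Step 2: the descent to this minimum.}
By Lemma~\ref{Lemma:entire}, $x$ has a zero $t_0$ with $|T'-t_0-\tau/2|\le C$.
For $0\le v\le\tau/3$ the time $T'-v$ lies in $[t_0,t_0+\tau]$, and \eqref{eq:V} gives
\[
Z(T'-v)\ge e^{-(T'-v-t_0)}\ge ce^v/E.
\]
By \eqref{eq:Gupper}, it follows that
\begin{equation}
\label{eq:step2}
G(T'-v)\le CEe^{-v}\quad\mbox{for}\quad0\le v\le\tau/3.
\end{equation}

\smallskip
\noindent\textbf{Step 3: propagation over two delays.}
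Let $0\le v\le\tau/6$.
We use \eqref{eq:rep} at $t=T'+\tau-v$, with \eqref{eq:step2} for $u\le\tau/3-v$ and with $G\le CE$ for larger $u$.
This gives
\[
Z(T'+\tau-v)\le CEe^{-v}+CEe^{-(\tau/3-v)}\le CEe^{-v}.
\]
Hence $G(T'+\tau-v)\ge ce^v/E$ by \eqref{eq:Glower}.
Since $T'+\tau-v=t_*-\tau-(u_1+u_2+v)$, formula \eqref{eq:rep} at $t=t_*$ yields
\[
\frac AE\ge Z(t_*)\ge\int_0^{\tau/6}e^{-u_1-u_2-v}\,\frac{ce^v}{E}\di v\ge\frac{c\tau}{E}.
\]
This is impossible for large $\tau$.
\end{proof}

\subsection{A Lyapunov functional}
Fix an absolute constant $A_0\ge4$ such that
\begin{equation}
\label{eq:A0}
1920\sqrt2\,\bigl(2+2\log(2y)\bigr)^2\le y\quad\mbox{for all}\quad y\ge A_0.
\end{equation}

\begin{proposition}
\label{Proposition:Lyapunov}
Let $x$ be a solution of problem~\eqref{eq:MG} such that $Z(t)\ge A_0/E$ for all large $t$.
Then $x(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
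If $x<0$ on a half-line, then $x\to0$ because eventually $x'\ge-x$.
We may thus assume that all negative phases are bounded.
We consider only times $t\ge\tau$ beyond which $Z\ge A_0/E$.
For such times, $1+x=Z-\varepsilon\ge Z/2>0$.

\smallskip
\noindent\textbf{Step 1: the functional.}
Define
\[
\Psi(y):=
\begin{cases}
\dfrac{y^2}{1+y}&\mbox{if}\quad y\ge0,\\[8pt]
\dfrac{y^2}{k(k+y)}&\mbox{if}\quad-k<y<0.
\end{cases}
\]
This is a nonnegative convex $C^1$ function with minimum at $0$, and $\Psi''(y)=2k(k+y)^{-3}$ for $y<0$.
Set
\[
V(t):=\Psi(x(t))+\int_{t-\tau}^t\Psi(f(x(s)))\di s\ge0.
\]
Since $f(x(t-\tau))=x(t)+x'(t)$, we have
\begin{equation}
\label{eq:dV}
V'=\Psi(f(x))-\Psi(x)-D,\qquad D:=\Psi(x+x')-\Psi(x)-\Psi'(x)x'\ge0,
\end{equation}
where $x$ and $x'$ are evaluated at $t$.
As $\Psi''$ is decreasing on $(-k,0)$,
\begin{equation}
\label{eq:D}
D\ge(x')^2/Z^3\quad\mbox{if}\quad x<0\ \mbox{ and }\ x'\le0.
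\end{equation}

By \eqref{eq:env}, $\Psi(f(x))\le\Psi(-kx/(1+x))$.
For $x\ge0$ the right-hand side equals $\Psi(x)$.
Hence $V'\le0$ outside the negative phases.
For $x<0$ it equals $k^2x^2/[(1+x)(1-\varepsilon x)]$, which is at most $k^2x^2/(Z-\varepsilon)$.
Using $k^3-1\le7\varepsilon$ and $Z\le2$, we obtain
\begin{equation}
\label{eq:error}
\Psi(f(x))-\Psi(x)\le x^2\,\frac{(k^3-1)Z+\varepsilon}{kZ(Z-\varepsilon)}
\le30\varepsilon\,\frac{x^2}{Z^2}\quad\mbox{if}\quad x<0.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the gain in one negative phase.}
Let $(t_0,t_1)$ be a negative phase, and let $d$ be the maximum of $|x|$ on it.
Put
\[
z:=k-d\in[A_0/E,2],\qquad W:=\tau+2\log(2z)=2\log(2zE)>0.
\]
By \eqref{eq:V}, for $0\le s\le\min\{\tau,t_1-t_0\}$ we have
\[
Z(t_0+s)\ge m(s):=\max\left\{z,\tfrac12e^{-s},\tfrac12e^{s-\tau}\right\}.
\]
The function $m$ equals $z$ on an interval of length $W$, and $\int_\R m^{-2}\di s=(W+1)/z^2$.
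By \eqref{eq:tail}, the integral of $x^2/Z^2$ over the rest of the phase is at most $d^2/(2z^2)$.
Thus \eqref{eq:error} gives
\begin{equation}
\label{eq:gain}
\int_{t_0}^{t_1}[\Psi(f(x))-\Psi(x)]\di t\le\frac{30\varepsilon(W+2)\,d^2}{z^2}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the loss in one negative phase.}
By \eqref{eq:tail}, $Z(t_*)=z$ at some point $t_*\le t_0+\tau$ of the phase.
Put $h:=\min\{z,d\}\ge zd/2$.
Since $z+h\le k=Z(t_0)$, there is a last time $t'\in[t_0,t_*)$ with $Z(t')=z+h$, and $Z\le2z$ on $[t',t_*]$.
By \eqref{eq:V},
\[
t'-t_0\ge-\log(4z),\qquad t_*-t_0\le\tau+\log(2z),
\]
so that $t_*-t'\le W+2$.
The negative part of $x'$ has integral at least $h$ over $[t',t_*]$.
From \eqref{eq:D} and the Cauchy--Schwarz inequality we deduce that
\begin{equation}
\label{eq:loss}
\int_{t_0}^{t_1}D\di t\ge\frac1{8z^3}\cdot\frac{h^2}{W+2}\ge\frac{d^2}{32z(W+2)}.
\end{equation}

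\smallskip
\noindent\textbf{Step 4: conclusion.}
Inequality \eqref{eq:A0} with $y=zE$ gives $1920\varepsilon(W+2)^2\le z$.
Hence the right-hand side of \eqref{eq:gain} is at most half of that of \eqref{eq:loss}.
Since $z\le2$ and $W\le\tau+3$, it follows from \eqref{eq:dV} that
\[
V(t_1)-V(t_0)\le-\frac{d^2}{128(\tau+5)}.
\]
Recall that $V\ge0$ and that $V'\le0$ outside the negative phases.
The sum of $d^2$ over all late negative phases is therefore finite, and so $\liminf_{t\to\infty}x(t)\ge0$.
This implies $\limsup_{t\to\infty}f(x(t))\le0$, and the equation then gives $\limsup_{t\to\infty}x(t)\le0$.
\end{proof}

\subsection{Global attractivity}
It remains to bring a general $f\in\mathcal S_k$ into the form \eqref{eq:env}.

\begin{proof}[Proof of Theorem~{\rm\ref{Theorem:B}}]
Choose $\lambda'\in[1,\sqrt2)$ with $\lambda'>\lambda$, and set $\tau_0:=\tau_1(A_0,\lambda')$.
Let $\tau\ge\tau_0$, $k\le1+\lambda e^{-\tau/2}$, and $f\in\mathcal S_k$, and let $x$ be a solution of problem~\eqref{eq:MG}.
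Put $k':=1+\lambda'e^{-\tau/2}>k$, and let $b$ be as in Lemma~\ref{Lemma:envelope}.

If $b\ne0$, then $\tilde x=bx$ solves the equation with the nonlinearity $\tilde f(y)=bf(y/b)$.
By Lemma~\ref{Lemma:envelope}, $\tilde f$ satisfies \eqref{eq:env} with $k'$ in place of $k$.

If $b=0$, Lemma~\ref{Lemma:bounded} provides $R>0$ such that $|x|\le R$ on $[-\tau,\infty)$.
Take $\theta>0$ with $k(1+\theta R)\le k'$, and let $P$ be the nearest point projection onto $[-R,R]$.
Then $\tilde x=\theta x$ solves the equation with $\tilde f(y)=\theta f(P(y/\theta))$.
We have $y\tilde f(y)\le0$ and
\[
|\tilde f(y)|\le k\min\{|y|,\theta R\}\le\frac{k'|y|}{1+y}\quad\mbox{for}\quad y>-1.
\]

In both cases, Subsections~4.1--4.3 apply to $\tilde x$ with the parameters $\lambda'$ and $k'$.
We claim that $k'+\tilde x(t)\ge A_0/E$ for all large $t$.
Otherwise Lemma~\ref{Lemma:bounded} would produce a bounded solution on $\R$ with $Z(0)\le A_0/E$, contrary to Proposition~\ref{Proposition:improved}.
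Proposition~\ref{Proposition:Lyapunov} now shows that $\tilde x(t)\to0$, and hence $x(t)\to0$.
\end{proof}

\section{Direction of the Hopf bifurcation}
\subsection{The bifurcation coefficient}
Fix $\tau>0$ and set
\[
k:=\kL(\tau),\qquad c:=1/k,\qquad s:=\sqrt{1-c^2},\qquad\phi:=\arccos(-c),\qquad\omega:=ks.
\]
By \eqref{eq:kL},
\begin{equation}
\label{eq:crit}
\omega\tau=\phi,\qquad\tau=\phi c/s,\qquad1+i\omega=k(c+is)=-ke^{-i\phi}.
\end{equation}
As $\tau$ increases from $0$ to $\infty$, the number $c$ increases from $0$ to $1$.
Define
\[
\chi(c):=8c-7+\frac{4s^3}{\phi+sc}.
\]
General formulas for the direction of this bifurcation are known (see {\it e.g.}, \cite{GZ99}).
We derive a version that isolates the Schwarzian derivative.

\begin{lemma}
\label{Lemma:Hopf}
Let $f_1\in C^\infty(\R)$ with $f_1(x)=-(x+Bx^2+Cx^3)+O(x^4)$.
For small $\rho>0$, the equation in \eqref{eq:MG} with $f=\kappa f_1$ has a nonconstant periodic solution of amplitude $2\rho+O(\rho^2)$ at a parameter value $\kappa=k(1-\ell\rho^2+o(\rho^2))$, where
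\begin{equation}
\label{eq:ell}
\ell=\frac12Sf_1(0)+\frac{(1-c)\,\chi(c)}{(1+c)(5-4c)}\,B^2.
\end{equation}
\end{lemma}

\begin{proof}
At $\kappa=k$, the characteristic equation $\mu+1+\kappa e^{-\mu\tau}=0$ has the simple roots $\pm i\omega$ and no other root on the imaginary axis.
These roots cross the axis transversally, since $(\di\mu/\di\kappa)^{-1}=k(\tau+(1+i\omega)^{-1})$ at $\mu=i\omega$ has positive real part.
The Hopf bifurcation theorem \cite[Chapter~11]{HV93} gives a smooth branch of periodic solutions.
We denote their frequency by $\Omega$ and normalize their first Fourier coefficient to be $\rho>0$.
Then
\[
x(t)=2\rho\cos\Omega t+\rho^2\left(x_0+2\operatorname{Re}(x_2e^{2i\Omega t})\right)+O(\rho^3).
\]
Comparing the Fourier modes $0$ and $2$ and using \eqref{eq:crit}, we find
\[
x_0=-\frac{2B}{1+c},\qquad
x_2=-\frac{B}{1+(c+2is)(c-is)^2}
=-B\,\frac{1+2c-2c^2+2is(1-c)}{(1+c)(5-4c)}.
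\]
The mode $1$ gives
\begin{equation}
\label{eq:mode1}
(1+i\Omega)e^{i\Omega\tau}=-\kappa\left(1+\Gamma\rho^2+O(\rho^3)\right),
\end{equation}
where $\Gamma:=3C+2B(x_0+x_2)$.
Since $Sf_1(0)=6(C-B^2)$, we have
\[
\Gamma=\frac12Sf_1(0)+\frac{(1-c)(8c-7-4is)}{(1+c)(5-4c)}\,B^2.
\]
The logarithmic derivative of the left-hand side of \eqref{eq:mode1} at $\Omega=\omega$ is
\[
i\left(\tau+\frac1{1+i\omega}\right)=\frac{ic}{s}\,(\phi+sc-is^2),
\]
which is not real.
Hence $\Omega=\omega+\omega_2\rho^2+o(\rho^2)$ and $\kappa=k(1-\ell\rho^2+o(\rho^2))$, with real numbers $\omega_2$ and $\ell$ satisfying
\[
\frac{ic}{s}\,(\phi+sc-is^2)\,\omega_2=\Gamma-\ell.
\]
Multiplying by $\phi+sc+is^2$ and taking real parts, we obtain
\[
\ell=\operatorname{Re}\Gamma-\frac{s^2}{\phi+sc}\operatorname{Im}\Gamma,
\]
which is \eqref{eq:ell}.
\end{proof}

\subsection{The critical delay}

\begin{proof}[Proof of Theorem~{\rm\ref{Theorem:D}}]
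The derivative of $\phi+sc$ with respect to $c$ is $2s$, and $\phi+sc\ge\pi/2$.
Therefore
\[
\chi'(c)=8-\frac{12sc}{\phi+sc}-\frac{8s^4}{(\phi+sc)^2}\ge8-\frac{12}{\pi}-\frac{32}{\pi^2}>0.
\]
Since $\chi(0)=8/\pi-7<0$ and $\chi(7/8)>0$, the function $\chi$ has a unique zero $c_*$, and $c_*<7/8$.
Let $\tau_*$ be the corresponding delay.
By \eqref{eq:crit},
\[
\tau_*<\frac{7}{\sqrt{15}}\arccos\left(-\frac78\right)<5.
\]
Numerically, $c_*\approx0.851$ and $\tau_*\approx4.2$.

If $\tau\le\tau_*$, then $\chi(c)\le0$.
Since $Sf_1(0)<0$, formula \eqref{eq:ell} gives $\ell<0$, and the bifurcating solutions lie in the region $\kappa>\kL(\tau)$.
This proves (ii).

If $\tau>\tau_*$, then $\chi(c)>0$.
Take $f_1=f_{1/2,n}$.
By Lemma~\ref{Lemma:family}, $B\to-1$ and $Sf_1(0)\to0$ as $n\to\infty$.
Hence $\ell>0$ for large $n$.
Lemma~\ref{Lemma:Hopf} then provides a nonconstant periodic solution for $f=\kappa f_1\in\mathcal S_\kappa$ with $\kappa<\kL(\tau)$.
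This proves (i).
\end{proof}

\end{document}
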